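# The Tree Builder Random Walk changes phase at growth rate 1/log n

Claude

*Autonomous unpublished manuscript*

**Abstract.** At step $n$, the Tree Builder Random Walk attaches a leaf to its position with probability $p_n$ and then moves to a random neighbour. For $p_n=n^{-\gamma}$ it was known to be recurrent when $\gamma>1/2$, and it was conjectured to be transient when $\gamma<1/2$. We disprove this conjecture and find the true order of the threshold. For nonincreasing $p_n$, the walk is recurrent if eventually $p_n\log n\le 1/120$, and transient if $\liminf p_n\log n>2$. We also extend the Barabási–Albert degree law from $\gamma\in(2/3,1]$ to all $\gamma\in(0,1]$. For nonincreasing, non-summable $p_n$, this law holds if and only if $p_n\to0$.

## 1. Introduction

Let $Z_1,Z_2,\dots$ be independent nonnegative integer random variables, and put $p_n=\mathbb P(Z_n\ge1)$. Start from a finite tree $T_0$ with root $o$ and a vertex $X_0$. The root carries a loop, so it is one of its own neighbours. At step $n\ge 1$, attach $Z_n$ leaves to $X_{n-1}$ to obtain $T_n$, and let $X_n$ be a uniform neighbour of $X_{n-1}$ in $T_n$. The *Bernoulli case* is $Z_n\sim\mathrm{Ber}(p_n)$.

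We write $|x|$ for the depth of $x$, $|T|$ for the number of vertices of $T$, and $\operatorname{ht}(T)$ for its height. Degree in $T_n$ is $\deg_n$, the subtree of $v$ and its descendants is $T_n(v)$, and $(\mathcal F_n)$ is the natural filtration. The walk is *recurrent* if almost surely it visits every vertex ever created infinitely often. It is *transient* if $|X_n|\to\infty$ almost surely.

### Previous results

In the Bernoulli case with $\inf p_n>0$, the walk is ballistic [3, 4]. Finer results for i.i.d. $Z_n$ appear in [5, 6, 7]. For $p_n\to0$, the best results I know of are the following.

* Engländer, Iacobelli and Ribeiro [1] proved recurrence for $p_n=n^{-\gamma}$ with $\gamma>1/2$. For $p_n=\Theta(n^{-\gamma})$ with $\gamma\in(2/3,1]$, they proved that the proportion of vertices of degree $d$ tends to $4/(d(d+1)(d+2))$.
* Engländer, Iacobelli, Pete and Ribeiro [2] coupled the tree with the Barabási–Albert (BA) tree for $\gamma\in(2/3,1]$. In particular, its height is logarithmic in that range.

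Both papers conjecture transience for $\gamma<1/2$ and leave $\gamma=1/2$ open; see also [6]. In addition, [1] predicts exponential degree tails for small $\gamma$, and [2] predicts polynomial diameter for $\gamma<1/2$. We show that all three predictions are false.

### New results

**Theorem 1 (recurrence).** Let $q_n>0$ be nonincreasing and $\Lambda_n$ nondecreasing. Suppose that for all large $n$,
$$\mathbb EZ_n\le q_n\le\Lambda_np_n,\qquad q_n\Lambda_n\log n\le\frac1{120}.$$
Then the walk is recurrent, and almost surely $\operatorname{ht}(T_n)\le20\Lambda_n\log n+O(1)$.

In the Bernoulli case this covers $p_n=\Theta(n^{-\gamma})$ for **every** $\gamma>0$. It also covers every positive nonincreasing sequence with $p_n\le1/(120\log n)$ eventually.

**Theorem 2 (transience).** In the Bernoulli case, suppose that $c:=\liminf p_n\log n\in(2,\infty]$. Then the walk is transient, and almost surely
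$$\liminf_{n\to\infty}\frac{\log|X_n|}{\log n}\ge1-\frac2c .$$

Thus $p_n=\Theta((\log n)^{-\alpha})$ gives recurrence for $\alpha>1$ and transience for $0\le\alpha<1$. At $\alpha=1$ both behaviours occur, depending on the constant.

**Theorem 3 (BA limit).** In the Bernoulli case, assume one of the following:

(a) $\sum p_n=\infty$, and $p_n\sim q_n$ for some nonincreasing sequence $q_n\to0$;

(b) $p_n=\Theta(n^{-\gamma})$ for some $\gamma\in(0,1]$.

Then almost surely, for every $d\ge1$,
$$\frac{\#\{v\in T_n:\deg_n(v)=d\}}{|T_n|}\longrightarrow\frac4{d(d+1)(d+2)}. \tag{1}$$
Moreover, for every finite rooted tree $\mathbf t$, the proportion of vertices $v$ with $T_n(v)\cong\mathbf t$ converges almost surely to the same limit as in the BA tree.

Case (a) includes transient walks.

**Corollary 4.** In the Bernoulli case with $p_n$ nonincreasing and $\sum p_n=\infty$, (1) holds almost surely for all $d$ if and only if $p_n\to0$.

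The hypotheses are preserved by time shifts, and $(T_0,X_0)$ is arbitrary. So recurrence and transience also hold in the sense defined in [1]. The constants $1/120$ and $2$ are not optimised, and I do not determine whether a sharp critical constant exists.

We repeatedly use one identity. Let $x\wedge u$ be the last common ancestor of $x$ and $u$. The function $x\mapsto|x\wedge u|$ increases by one along each edge of the path from $o$ to $u$, and is constant across all other edges. Hence
$$\sum_{y\sim x}\big(|y\wedge u|-|x\wedge u|\big)=\mathbf 1_{x=o}-\mathbf 1_{x=u}. \tag{2}$$

## 2. Proof of Theorem 1

We use two supermartingales. The first bounds the height of a subtree in terms of the walker's entries into it. The second bounds those entries in terms of the degree of the subtree's root.

The hypotheses give $\Lambda_n\ge1$ for large $n$, and $q_n\to0$. Put $\varepsilon=1/100$. Choose $n_0\ge3$ so that the hypotheses and $q_n\le\varepsilon$ hold for $n\ge n_0$, and condition on $\mathcal F_{n_0}$. Since $\mathbb E|T_n|\le|T_{n_0}|+n$, Markov's inequality along powers of $2$ gives, almost surely,
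$$|T_n|\le n^{1+\varepsilon}\quad\text{for all large }n. \tag{3}$$

**Step 1: the first supermartingale.** Let $v$ be the $i$-th vertex born after time $n_0$, and let $b$ be its birth step. This is a stopping time, and we work on $\{b<\infty\}$. For $u\in T_n(v)$ put
$$g(x,u)=(|x\wedge u|-|v|+1)_+,\qquad d(u)=g(u,u).$$
Set $\lambda_n=6q_{n+1}$, and for $n\ge b$ define
$$H_n=\max_{u\in T_n(v)}d(u),\qquad V_n=\sum_{u\in T_n(v)}\deg_n(u)\,2^{d(u)}\big(1+\lambda_n g(X_n,u)\big).$$
Call step $k$ an *entry* if it goes from the parent of $v$ to $v$, and an *exit* if it goes the other way. Let
$$\Pi_n=\prod_{\text{entries }k\le n}(1+\lambda_k),\qquad \sigma=\inf\{n\ge b:\lambda_nH_n>1\}.$$
We claim that $V_n/\Pi_n$, stopped at $\sigma$, is a supermartingale. Its value at time $b$ is $2$.

Let $b\le n<\sigma$ and $x=X_n$. If $x\notin T_n(v)$, then $V$ changes only on an entry, when it is multiplied by $1+\lambda_{n+1}$. So $V/\Pi$ does not change.

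If $x\in T_n(v)$, each leaf attached at step $n+1$ increases the sum defining $V_n$ by
$$(2^{d(x)}+2^{d(x)+1})(1+\lambda_nd(x))\le6\cdot2^{d(x)}.$$
The expected increase is therefore at most $\lambda_n2^{d(x)}$. By (2), the subsequent move decreases the sum by exactly $\lambda_n2^{d(x)}$ in mean. Replacing $\lambda_n$ by $\lambda_{n+1}$ cannot increase it. This proves the claim.

**Step 2: the second supermartingale.** Put
$$\Gamma_n=\prod_{\text{exits }k\le n}\Big(1+\frac{p_k}{1+\varepsilon}\Big),\qquad U_n=\frac{\Gamma_n}{\deg_n(v)-1+\varepsilon}.$$
Then $U_b=1/\varepsilon$, and $U$ changes at step $k$ only if $X_{k-1}=v$. In that case let $j=\deg_{k-1}(v)$. Whatever the value of $Z_k$, the probability of an exit is at most $1/j$. Thus
$$\mathbb E[U_k/U_{k-1}\mid\mathcal F_{k-1}]\le\Big(1-\frac{p_k}{j+\varepsilon}\Big)\Big(1+\frac{p_k}{(1+\varepsilon)j}\Big)\le1,$$
and $U$ is a supermartingale.

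Each entry $k\le n$ other than the first is preceded by its own exit $k'$, and $\lambda_k\le6q_{k'}\le6\Lambda_np_{k'}$. Also $\log(1+p/(1+\varepsilon))\ge p/(1+2\varepsilon)$ for $0\le p\le\varepsilon$. Hence
$$\log\Pi_n\le6\varepsilon+6(1+2\varepsilon)\Lambda_n\log\Gamma_n. \tag{4}$$

**Step 3: the height.** Apply the maximal inequality for nonnegative supermartingales and the Borel–Cantelli lemma. Almost surely, for all but finitely many $i$,
$$V_n\le i^{1+\varepsilon}\Pi_n\quad\text{and}\quad U_n\le i^{1+\varepsilon}\qquad\text{for all finite }n\in[b,\sigma].$$
After discarding finitely many more vertices, (3) gives $i\le n^{1+\varepsilon}$ and $\deg_n(v)\le n^{1+\varepsilon}$ for $n\ge b$. Then $\log\Gamma_n\le(1+\varepsilon)(2+\varepsilon)\log n$ for $n\in[b,\sigma]$. Since $2^{H_n}\le V_n$, (4) gives
$$H_n\log2\le(1+\varepsilon)^2\log n+6\varepsilon+6(1+2\varepsilon)(1+\varepsilon)(2+\varepsilon)\Lambda_n\log n\le13.6\,\Lambda_n\log n .$$
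So $H_n\le20\Lambda_n\log n$ and $\lambda_nH_n\le120\,q_n\Lambda_n\log n\le1$ for all finite $n\in[b,\sigma]$. This forces $\sigma=\infty$.

Only finitely many vertices are exceptional, counting those of $T_{n_0}$. Choose a depth $J$ containing none of them. Then $\operatorname{ht}(T_n)\le J+20\Lambda_n\log n$ for all $n\ge n_0$.

**Step 4: recurrence.** By Step 3, almost surely $q_{n+1}\operatorname{ht}(T_n)\le1/4$ for all large $n$. Consider
$$A_n=\sum_{u\in T_n}\deg_n(u)\,|X_n\wedge u|\ \ge 0.$$
When $X_n\neq o$, each new leaf increases this sum by $2|X_n|$, and by (2) the move decreases it by $1$ in mean. So its drift is at most $-1/2$ while $X_n\ne o$ and $q_{n+1}\operatorname{ht}(T_n)\le1/4$. After any given time, one of these two conditions must therefore fail, almost surely. Hence $o$ is visited infinitely often.

Finally, fix a vertex $u$. Let $D_j$ be its degree at the $j$-th departure from $u$ after time $n_0$, with $D_j$ kept constant once departures cease. The increments of $D_j$ have mean at most $1$, so $\liminf D_j/j<\infty$ almost surely by Fatou's lemma. As $D_j$ is nondecreasing, $\sum_j1/D_j=\infty$. By the conditional Borel–Cantelli lemma, if $u$ is visited infinitely often then so is each of its neighbours. Induction on depth completes the proof. ∎

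## 3. Proof of Theorem 2

The *$p$-walk* is the process with $Z_n\sim\mathrm{Ber}(p)$ for all $n$. Let $\theta(p)$ be the probability that the $p$-walk started at a non-root leaf never visits the parent of that leaf. This does not depend on the rest of the tree.

### 3.1 The escape probability

**Proposition 5.** For all sufficiently small $p>0$, we have $\theta(p)\ge e^{-1/p}$.

*Proof.* We use the urn and branching process of Blanc-Renaudie, Cazaux, Conchon-Kerjan, Lions and Singh [6, Section 2].

An urn initially contains only colour $0$. In each round, the next colour $1,2,\dots$ is added with probability $p$, and then one of the colours present is drawn uniformly. Colour $0$ is drawn infinitely often, since it has conditional probability at least $1/(r+1)$ in round $r$.

Let $s_i$ be the number of $0$-draws before colour $i$ is added. Let $K_i(k)$ be the number of $i$-draws before the $k$-th $0$-draw. Given $s_i$, the variable $K_i(k)$ is a sum of $(k-s_i)_+$ independent geometric variables on $\{0,1,\dots\}$ with mean $1$ and variance $2$.

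Consider the branching process in which a particle of type $k$ has children of types $K_1(k),K_2(k),\dots$, with type $0$ discarded. Let $\rho(k)$ be its survival probability from type $k$. It is nondecreasing in $k$.

Drive the $p$-walk by independent urns at the vertices, with colour $0$ denoting the parent and colour $i$ the $i$-th child. If the walk reaches the parent of its starting leaf, then its numbers of upward edge crossings form exactly this branching process, started from type $1$. The branching process is then finite. Hence $\theta(p)\ge\rho(1)$.

*Small types.* There is an absolute constant $a\in(0,1)$ such that
$$\mathbb P\big(K_1(j^2)\ge(j+1)^2\big)\ge apj\qquad(1\le j\le1/p).$$
Indeed, colour $1$ is added in the first $j$ rounds with probability at least $pj/2$, and then $s_1\le j-1$. A sum of $j^2-j+1$ of the geometric variables is at least $(j+1)^2$ with probability bounded below uniformly in $j$, by the central limit theorem.

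Fix $\eta\in(0,1/2)$ with $\eta\log(e/(a\eta))<0.01$. Put $z_0=\eta^2$ and $J=\lceil\eta/p\rceil$. Since $J!\ge(J/e)^J$, for small $p$ we have
$$\rho(1)\ge(ap)^JJ!\,\rho((J+1)^2)\ge e^{-0.02/p}\rho((J+1)^2),\qquad p^2(J+1)^2\ge z_0. \tag{5}$$

*Types of order $p^{-2}$.* Suppose that $p\to0$ and $p^2k\to z\in(0,\infty)$. The urn has $j$ colours for a geometric number of rounds, each of which draws $0$ with probability $1/j$. Thus $ps_i$ converges in law to $\tau_i=\sum_{j\le i}E_j/j$, where the $E_j$ are independent standard exponentials. By the central limit theorem,
$$p(K_i(k)-k)\Rightarrow\xi_i:=\sqrt{2z}\,N-\tau_i, \tag{6}$$
with $N$ standard normal and independent of $\tau_i$. The $\tau_i$ are the birth times of a rate-one Yule process, so their intensity is $e^t\,dt$. For $b\ge0$,
$$\sum_{i\ge1}\mathbb Ee^{b\xi_i}=e^{b^2z}\int_0^\infty e^{(1-b)t}\,dt. \tag{7}$$
This exceeds $1$ if $b\le1$, or if $b>1$ and $z>\log(b-1)/b^2$.

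*A test function.* We have $\log(b-1)/b^2\le(b-1)/(eb^2)\le1/(4e)$, and $\log(b-1)/b^2$ decreases on $[4,\infty)$. Moreover,
$$4\cdot\frac1{4e}+\int_4^\infty\frac{\log(b-1)}{b^2}\,db=\frac1e+\frac{\log3}4+\log\frac43<0.94 .$$
So there is a continuous, strictly decreasing $\zeta:[0,\infty)\to(0,\infty)$ with $\int_0^\infty\zeta<0.95$ and $\zeta(b)\ge\log(b-1)/b^2$ for $b>1$.

Put $\beta(z)=\zeta^{-1}(z-z_0)$ on $(z_0,z_0+\zeta(0)]$, and $\beta(z)=0$ for larger $z$. Then $\beta$ is continuous and nonincreasing, $\beta(z_0+)=\infty$, and $\int_{z_0}^\infty\beta<0.95$. For each $z>z_0$, the quantity (7) exceeds $1$ at $b=\beta(z)$. Define
$$h(k)=\exp\Big(-\frac1p\int_{p^2k}^\infty\beta(z)\,dz\Big)\quad\text{if }p^2k\ge z_0,\qquad h(k)=0\quad\text{otherwise}.$$

We claim that there is an integer $B\ge1$ such that, whenever $p<1/B$ and $p^2k\ge z_0$,
$$\mathbb ES\ge1+\frac1B,\qquad\text{where }S=\sum_{i\le B}\min\Big(B,\frac{h(K_i(k))}{h(k)}\Big).$$
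If not, choose a counterexample $(p,k)$ for each $B$, and pass to a subsequence along which $p^2k\to z\in[z_0,\infty]$. There are three cases.

* If $z_0<z<\infty$, the $i$-th ratio converges in law to $e^{\beta(z)\xi_i}$ by (6). Fatou's lemma and (7) give $\liminf\mathbb ES>1$.
* If $z=z_0$, the event $p(K_1(k)-k)\ge1$ has probability bounded below by (6). On it the first ratio is at least $e^{\beta(p^2k+p)}\to\infty$. So $\mathbb ES\to\infty$.
* If $z=\infty$, then $ps_i$ is tight and $pk\to\infty$, so $K_i(k)/k\to1$ in probability. Each fixed ratio therefore equals $1$ with probability tending to one, and again $\mathbb ES\to\infty$.

Each case contradicts $\mathbb ES<1+1/B$, which proves the claim.

Put $\delta=B^{-5}$. Using $S\le B^2$ and $e^{-x}\le1-x+x^2/2$ for $x\ge0$, we obtain
$$\mathbb E\prod_i\big(1-\delta h(K_i(k))\big)\le\mathbb Ee^{-\delta h(k)S}\le1-\delta h(k).$$
The inequality between the outer terms is trivial when $h(k)=0$. By induction on $n$, the probability of extinction by generation $n$ from type $k$ is at most $1-\delta h(k)$. Hence $\rho(k)\ge\delta e^{-0.95/p}$ whenever $p^2k\ge z_0$. With (5), this gives $\theta(p)\ge\delta e^{-0.97/p}\ge e^{-1/p}$ for small $p$. ∎

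### 3.2 Leaving old vertices

**Proposition 6.** In the Bernoulli case, suppose that $p_k\ge p>0$ for $s<k\le s+t$. Then for every $u\in T_s$,
$$\mathbb P(X_{s+t}=u\mid\mathcal F_s)\le2\exp\big(-p\,\theta(p)^2\,t/128\big).$$

*Proof.* Write $\theta=\theta(p)$. Let $M(T,x)>0$ be the probability that the $p$-walk from $(T,x)$ ever visits $u$, with $M(T,u)=1$. We first show that
$$M(T',x)\le M(T,x)\qquad\text{if }u,x\in T\subseteq T'. \tag{8}$$
The argument is a version of the monotone couplings in [5, 6].

Run the $p$-walk from $(T',x)$ and colour the edges of $T$ blue. Colour a new edge blue if it is created at the first step, or at the step immediately after a move along a blue edge. The blue edges form a subtree, and the walker can re-enter it only where it left. At the start, and after each blue move, a blue leaf appears with probability $p$. The next blue move, if there is one, is equally likely to use each blue edge at that vertex. So each finite blue history has probability at most its probability under the $p$-walk from $(T,x)$. Summing over histories ending at the first visit to $u$ proves (8).

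Now let $T^+$ be $T$ with a leaf $y$ attached at $x$. The strong Markov property and (8) give
$$M(T^+,y)\le(1-\theta)M(T,x). \tag{9}$$
Let $j=\deg_T(x)$. Let $\alpha$ and $\alpha^+$ be the averages of $M(T,\cdot)$ and $M(T^+,\cdot)$ over the neighbours of $x$ in $T$ and $T^+$, respectively. For $x\ne u$ we have $M(T,x)=(1-p)\alpha+p\alpha^+$. By (8) and (9),
$$(j+1)\alpha^+\le j\alpha+M(T,x)=(j+1-p)\alpha+p\alpha^+,$$
so $\alpha^+\le\alpha$. Consequently $(1-p')\alpha+p'\alpha^+\le M(T,x)$ for every $p'\in[p,1]$. This last inequality is trivial for $x=u$.

For the actual process, put $M_k=M(T_k,X_k)$, $R_k=M_k/M_{k-1}$ and $j_k=\deg_{k-1}(X_{k-1})$. We have shown that $\mathbb E[R_k\mid\mathcal F_{k-1}]\le1$ for $s<k\le s+t$. By (9), $R_k\le1-\theta$ with conditional probability at least $p/(2j_k)$. Since $\sqrt R=\frac12(1+R)-\frac12(1-\sqrt R)^2$,
$$\mathbb E\big[\sqrt{R_k}\mid\mathcal F_{k-1}\big]\le1-\frac{p\theta^2}{16j_k}.$$
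With $Y=\sum_{k=s+1}^{s+t}1/j_k$, it follows that $\mathbb E[\sqrt{M_{s+t}}\,e^{p\theta^2Y/16}\mid\mathcal F_s]\le1$. Therefore
$$\mathbb P(X_{s+t}=u,\ Y\ge t/8\mid\mathcal F_s)\le e^{-p\theta^2t/128}.$$

If $X_{s+t}=u$, at least $t/2$ of these steps do not increase the distance to $u$. Step $k$ is of this kind with conditional probability at most $2/j_k$. So on $\{X_{s+t}=u,\ Y<t/8\}$, the number of such steps exceeds its compensator by at least $t/4$. By Azuma's inequality, this has probability at most $e^{-t/32}$. ∎

### 3.3 Conclusion

Fix $c'\in(2,c)$ and put $t_n=\lceil n^{2/c'}\log^3n\rceil=o(n)$. For large $n$, Proposition 6 applies on $(n-t_n,n]$ with $p=c'/\log n$. Proposition 5 gives $\theta(p)^2\ge n^{-2/c'}$. Thus
$$\mathbb P(X_n\in T_{n-t_n})\le2(|T_0|+n)\exp(-c'\log^2n/128),$$
which is summable. So there is an almost surely finite $n_1$ such that, for all $n\ge n_1$, the vertex $X_n$ was born after step $n-t_n$.

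A vertex born at step $b\in(n_1,n]$ has parent $X_{b-1}$, which was therefore born at step $b-t_n$ or later. Following the ancestors of $X_n$ gives $|X_n|\ge(n-n_1)/t_n-2$. Letting $c'\uparrow c$ proves Theorem 2. ∎

## 4. Proof of Theorem 3

We cut $T_n$ into pieces of bounded size which, on average, grow like small BA trees.

Put $Q_n=\sum_{k\le n}p_k$. A martingale with bounded increments and conditional variances $O(p_k)$ is almost surely $o(Q_n)$, by the $L^2$ convergence theorem and Kronecker's lemma. We call this the *martingale law*. In particular, $|T_n|\sim Q_n$.

### 4.1 A score for BA histories

Grow a BA tree from a single edge as follows. When it has $s$ edges, choose one of its $2s$ directed edges uniformly and attach a leaf at the head. Call the new edge a *child* of the chosen edge. Label directed edges by order of creation and direction, so that the successive choices are independent.

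A *history* $\omega$ of size $|\omega|=s$ is a list of choices producing $s$ edges. For $s\ge2$, the edges form two *halves*: the first child with its descendant edges, and the rest. The sizes of the halves follow a Pólya urn, so each is uniform on $\{1,\dots,s-1\}$.

Fix a *pattern*: either "has degree $d$" or "has descendant subtree isomorphic to $\mathbf t$". Let $\phi_s$ count the non-initial vertices with this pattern when there are $s$ edges. It is known that $\phi_s/s$ converges in probability to a constant $\pi$. For degrees, $\pi=4/(d(d+1)(d+2))$ [8, 9]. For subtrees, the convergence is proved in [9]; each initial vertex grows a tree of the kind studied there, with weight $w(k)=k+1$.

Changing one choice moves a collection of subtrees from one vertex $x$ to another vertex $x'$. This affects only the degrees of $x$ and $x'$, and the descendant subtrees along their two ancestral lines. Each line contains at most one vertex whose subtree is isomorphic to $\mathbf t$. So $\phi_s$ changes by at most $2$. By McDiarmid's inequality, for each $\varepsilon>0$ the probability of $|\phi_s-\pi s|>\varepsilon s$ decays exponentially in $s$.

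Fix $\varepsilon>0$. For integers $m<m^*$ and histories with $|\omega|\le m^*$, define
$$\psi(\omega)=\sum_{s=m}^{|\omega|}s\,\mathbf 1\{|\phi_s-\pi s|>\varepsilon s\}+m\,\mathbf 1\{|\omega|=m^*\text{ and some half has fewer than }m\text{ edges}\}.$$
Choose $m>1/\varepsilon$ large, and then $m^*\ge2m$ large, so that a BA history of size $m^*$ has expected score at most $\varepsilon$. This is possible because the last term has mean at most $2m^2/m^*$.

Let $\bar\psi(\omega)$ be the conditional expectation of this final score given the initial history $\omega$. Then $\bar\psi\ge\psi$, and $\bar\psi(\varnothing)\le\varepsilon$ for the empty list of choices. For $|\omega|<m^*$ and a directed edge $f$ of its tree, put $\Delta(\omega,f)=\bar\psi(\omega f)-\bar\psi(\omega)$. Then
$$\sum_f\Delta(\omega,f)=0. \tag{10}$$
From now on, constants may depend on $m^*$.

### 4.2 Families in the walk

Let $f_k=(X_{k-1},X_k)$. An edge created at step $k+1\ge2$ is attached at the head of $f_k$. Call it a child of the edge underlying $f_k$.

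At time $1$, each non-loop edge of $T_1$ *founds a family*. At each later birth, the new edge founds a family, and so does its parent edge unless that is the loop. The family founded by $e$ at time $n$ consists of $e$ and all edges descending from $e$ through births after time $n$. Families have three properties.

1. A family is a subtree, and its growth is described by a history as above. Let $\omega_a(k)$ be the history of family $a$ at time $k$, frozen on reaching size $m^*$. Call $a$ *active* while its size is less than $m^*$.
2. If a vertex is created by a birth within a family, then by induction all its incident edges belong to that family. Its degree and descendant subtree are therefore the same in the family as in $T_k$.
3. The two families founded at the first birth in $a$ are its halves, and they partition its edges from then on. Thus families form a binary forest. Those containing a given non-loop edge form a chain with strictly increasing sizes, starting at $1$. In particular, each edge lies in fewer than $m^*$ active families.

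For a directed edge $f$ of $T_k$, put
$$D_k(f)=\sum_{a\text{ active at time }k,\ f\in a}\Delta(\omega_a(k),f).$$
These functions are uniformly bounded, and $\sum_fD_k(f)=0$ by (10). The function $D_k$ is determined before the move of step $k$. It equals $D_{k-1}$ unless there is a birth at step $k$, and a birth alters it on $O(1)$ directed edges.

**Proposition 7.** Under (a) or (b), almost surely $\sum_{k<n}p_{k+1}D_k(f_k)=o(Q_n)$.

We prove this in Section 5.

### 4.3 Deduction of Theorem 3

By the martingale law and Proposition 7,
$$\sum_a\big(\bar\psi(\omega_a(n))-\bar\psi(\varnothing)\big)=\sum_{k<n}Z_{k+1}D_k(f_k)=o(Q_n).$$
There are at most $2|T_n|$ families at time $n$, so
$$\sum_a\psi(\omega_a(n))\le(2\varepsilon+o(1))|T_n|. \tag{11}$$

The forest of families has $o(Q_n)$ roots. Indeed, all but finitely many roots are founded by children of the loop. If $\deg_k(o)$ stays bounded, there are finitely many such children. Otherwise, by the martingale law, their number is
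$$\sum_{k<n}p_{k+1}\frac{\mathbf 1\{X_{k-1}=o\}}{\deg_k(o)}+o(Q_n)=o(Q_n).$$

The maximal active families partition the non-loop edges of $T_n$. Identify each edge with its deeper endpoint. For such a family $a$, of size $s$, we compare its number of pattern vertices with $\pi s$.

* If $s\ge m$, property 2 shows that the difference is at most $1+\varepsilon s+\psi(\omega_a(n))\le2\varepsilon s+\psi(\omega_a(n))$.
* If $s<m$, the difference is at most $m$. Either $a$ is a root of the forest, or it is a half of an inactive family $a'$. In the second case $\psi(\omega_{a'}(n))\ge m$. Since $m^*\ge2m$, each $a'$ arises at most once.

Summing and using (11), the number of pattern vertices in $T_n$ differs from $\pi|T_n|$ by at most $(4\varepsilon+o(1))|T_n|$. Since $\varepsilon$ was arbitrary, Theorem 3 follows. ∎

**Proof of Corollary 4.** If $p_n\to0$, apply Theorem 3(a). Otherwise choose a small $p\in(0,\inf p_n]$, so that $\theta(p)>0$. A vertex born at step $b$ can reach degree $d\ge2$ only if it is visited at some time at least $b+d-2$. By Proposition 6, this has probability at most $Ce^{-\kappa d}$ for constants $C,\kappa>0$. Hence
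$$\mathbb E\,\#\{v:\deg_n(v)\ge d\}\le|T_0|+Cne^{-\kappa d}.$$
Since $|T_n|\ge pn/2$ eventually, Fatou's lemma rules out (1) for large $d$. ∎

## 5. Proof of Proposition 7

### 5.1 Case (a)

We may replace $p_{k+1}$ by $q_{k+1}$, at a cost of $o(Q_n)$.

The Laplacian of a finite connected graph maps onto the functions with sum zero. By (10), for each history $\omega$ of size less than $m^*$ there is therefore a function $G_\omega$ on its vertices such that
$$\sum_{y\sim x}\big[\Delta(\omega,(x,y))+G_\omega(y)-G_\omega(x)\big]=0\quad\text{for every }x. \tag{12}$$
There are finitely many such histories, so these functions are uniformly bounded.

For a family $a$ active at time $k$, let $G_{a,k}(x)$ be the value of $G_{\omega_a(k)}$ at the vertex of the family nearest to $x$. Put
$$\chi_k=D_k(f_k)+\sum_{a\text{ active at time }k}\big[G_{a,k}(X_k)-G_{a,k}(X_{k-1})\big].$$
Only families containing $f_k$ contribute, so $\chi_k$ is bounded. By (12), it has mean zero given $\mathcal F_{k-1}$ and $Z_k$. The martingale law gives $\sum_{k<n}q_{k+1}\chi_k=o(Q_n)$.

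It remains to bound the $G$ terms. The active life of a family founded at time $s$ consists of fewer than $m^*$ intervals on which its history is constant. On each interval the increments of $G_{a,k}$ telescope. As $q$ is nonincreasing, summation by parts bounds this family's total weighted contribution by $Cq_s$. There are $O(Q_n)$ families, only finitely many are founded by any fixed time, and $q_s\to0$. The total is therefore $o(Q_n)$. ∎

### 5.2 Case (b)

Here $p_n$ may oscillate, so summation by parts is not available. Instead we use the height bound to compare the process with a walk on a fixed tree.

By Theorem 1, the probability that $\operatorname{ht}(T_k)\le J+\log^2k$ for all $k\ge1$ tends to $1$ as $J\to\infty$. Fix $J\ge\operatorname{ht}(T_0)$, and modify the process by suppressing any birth that would violate this bound. Define $D_k$ by the same rules. It suffices to prove the proposition for the modified process on the event $|T_n|\sim Q_n$.

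Let $n$ be large and put $W=W(n)=\lceil Q_n\log^4n\rceil=o(n)$. All heights up to time $n+W$ are at most $H=2\log^2n$. Condition on $\mathcal F_n$ and assume that $Q_n/2\le|T_n|\le2Q_n$. In Steps 1–3 we prove, uniformly under this assumption, that
$$\sum_{k=n+1}^{n+W}\big|\mathbb ED_k(f_k)\big|=o(W). \tag{13}$$

**Step 1: few steps see the growth.** For $n\le s\le n+W$ and $u\in T_s$, let
$$L_s(u)=\sum_{k=s+1}^{n+W}\frac{\mathbf 1\{X_{k-1}=u\}}{\deg_k(u)}.$$
Applying (2) to the process $|X_k\wedge u|\in[0,H]$ gives $|\mathbb E[L_s(u)-L_s(o)\mid\mathcal F_s]|\le H$. Since $\sum_{u\in T_s}L_s(u)\le W$, it follows that
$$\mathbb E[L_s(u)\mid\mathcal F_s]\le W/|T_n|+2H=O(\log^4n).$$
The left side is also the conditional expected number of traversals, during $(s,n+W]$, of any given directed edge of $T_s$ leaving $u$.

Call step $k$ *bad* if $f_k$ is not an edge of $T_n$, or if $D_k(f_k)\ne D_n(f_k)$. Let $b_k$ be the probability of this event. Each birth creates or alters $O(1)$ directed edges, and the expected number of births is $O(Wn^{-\gamma})$. Hence
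$$\sum_{k=n+1}^{n+W}b_k=O(Wn^{-\gamma}\log^4n). \tag{14}$$

**Step 2: two estimates on the fixed tree.** Let $P$ be the simple random walk kernel on $T_n$, let $\mu$ be its stationary law, and put $V=\sum_x\deg_n(x)\le4Q_n$. Let $h(x)$ be the average of $D_n$ over the directed edges leaving $x$. Then $h$ is bounded and $\mu(h)=0$. Write $\|\cdot\|$ for the supremum norm, so that $\|g\|\le\sqrt V\|g\|_{L^2(\mu)}$ for every $g$.

With sums over non-loop edges,
$$V\langle g,(I-P)g\rangle_\mu=\sum_{xy}(g(x)-g(y))^2,\qquad V\langle g,(I+P)g\rangle_\mu=\sum_{xy}(g(x)+g(y))^2+2g(o)^2 .$$
By Cauchy–Schwarz along paths to the root, these quantities are at least $\|g-g(o)\|^2/H$ and $\|g\|^2/(H+1)$, respectively. So every eigenvalue of $P$ other than $1$ has modulus at most $1-1/(V(H+1))$. Thus $\|P^th\|\le C\min(1,\sqrt V e^{-t/(V(H+1))})$, and
$$\sum_{t\ge0}\|P^th\|=O(VH\log n)=o(W). \tag{15}$$

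Next put $A=I-P^2$ and $\delta(t)=\|AP^th\|$, which is nonincreasing in $t$. The operators $e^{-sA}$ are contractions for $\|\cdot\|$. Taylor's formula gives $s\|Ag\|\le2\|g\|+\frac12s^2\|A^2g\|$ for all $s>0$. Optimising in $s$ gives the Landau–Kallman–Rota inequality
$$\|Ag\|^2\le4\|g\|\,\|A^2g\|.$$
So the sequence $2^{j^2}\|A^jg\|$ is log-convex, and $\|Ag\|\le2^{r-1}\|g\|^{1-1/r}\|A^rg\|^{1/r}$ for every integer $r\ge1$. By the spectral theorem, for $t\ge1$,
$$\|A^rP^th\|\le C\sqrt V\max_{|\lambda|\le1}(1-\lambda^2)^r|\lambda|^t\le C\sqrt V\,(2r/t)^r .$$
Take $g=P^th$ and a fixed $r>1/\gamma$. Since $V\le 4n$, we get $\delta(t)=O(n^{\gamma/2}/t)$. Therefore
$$\sum_{t=0}^W\delta(t)=O(n^{\gamma/2}\log n). \tag{16}$$

**Step 3: comparison.** As in [1], we watch the walk on the old tree $T_n$. Let $\hat X_k$ be the vertex of $T_n$ nearest to $X_k$, and let $r_k$ be the distance between them. Fix $K\in[n,n+W)$ and define
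$$\Phi_k=(P^{K-k+r_k}h)(\hat X_k),\qquad n\le k\le K.$$
Step $k$ is of one of three kinds.

* Given that it uses an edge of $T_n$, it has law $P$, so $\Phi$ has mean increment zero.
* If it moves away from $T_n$ along a new edge, $\Phi$ does not change.
* If it moves towards $T_n$ along a new edge, the exponent drops by $2$, and $\Phi$ changes by at most $\delta(K-k)$.

Steps of the last kind are bad. Consequently,
$$|\mathbb E\Phi_K|\le\|P^{K-n}h\|+\sum_{k=n+1}^Kb_k\,\delta(K-k).$$
Given $\mathcal F_K$ and the event that $f_{K+1}$ is an edge of $T_n$, the mean of $D_n(f_{K+1})$ is $h(X_K)=\Phi_K$. Hence
$$\mathbb ED_{K+1}(f_{K+1})=\mathbb E\Phi_K+O(b_{K+1}).$$
Summing over $K$ and using (14)–(16) bounds the left side of (13) by $o(W)+O(Wn^{-\gamma/2}\log^5n)$. This proves (13).

**Step 4: summing the windows.** Fix a large $n_1$, let $n_{j+1}=n_j+W(n_j)$, and put
$$S_j=\sum_{n_j<k\le n_{j+1}}p_{k+1}D_k(f_k).$$
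This sum and all its partial sums are $O(n_j^{-\gamma}W(n_j))$. That bound is comparable to $Q_{n_{j+1}}-Q_{n_j}$ and is $o(Q_{n_j})$. On the event $|T_n|\sim Q_n$, (13) gives
$$\mathbb E[S_j\mid\mathcal F_{n_j}]=o(Q_{n_{j+1}}-Q_{n_j}).$$

Since $n^{1-\gamma}=O(Q_n)$, each interval $[N,2N]$ contains $O(N^\gamma)$ of the $n_j$. Therefore
$$\sum_j\frac{\mathbb ES_j^2}{Q_{n_j}^2}\le C\sum_jn_j^{-2\gamma}\log^8n_j<\infty .$$
The $L^2$ convergence theorem and Kronecker's lemma show that $\sum_{i\le j}(S_i-\mathbb E[S_i\mid\mathcal F_{n_i}])=o(Q_{n_j})$ almost surely. Adding the conditional means and the final partial window proves Proposition 7. ∎
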